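\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\X{\mathbb{X}}
\def\B{\mathbb{B}}
\def\Q{\mathbb{Q}}
\def\Oc{\mathbb{O}}
\def\E{\mathcal{E}}
\def\HH{\mathcal{H}}
\def\p{\partial}
\def\vr{\varrho}
\def\e{\epsilon}
\def\g{\gamma}
\def\vp{\varphi}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title[Poincar\'e-Sobolev and Hardy-Sobolev-Maz'ya inequalities]
{An elementary proof of the higher order Poincar\'e-Sobolev and
Hardy-Sobolev-Maz'ya inequalities on quaternionic hyperbolic spaces and the
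Cayley hyperbolic plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Flynn, Lu and Yang obtained higher order Poincar\'e-Sobolev and
Hardy-Sobolev-Maz'ya inequalities on quaternionic hyperbolic spaces and the
Cayley hyperbolic plane, together with the factorization theorems that connect
them. We give short proofs of these results for the whole range of parameters,
critical exponents included. The Poincar\'e-Sobolev inequality is derived from
one bound for spectral projections, which we prove by integrating a radial
differential equation twice. We need no Helgason-Fourier analysis, no heat or
Green kernel estimates, no rearrangements and no interpolation. The
factorization theorems on Damek-Ricci spaces and on the ball are two cases of
one algebraic identity, which also covers the ball model of the Cayley plane.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

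Let $\X$ be a rank one symmetric space of noncompact type, that is, a
hyperbolic space over $\mathbb{F}=\R$, $\mathbb{C}$, the quaternions $\Q$ or
the octonions $\Oc$. Write $\Delta_\X$ for its Laplace-Beltrami operator,
normalized as in Section \ref{sec:prelim}, and put
\[
N=\dim\X,\qquad q=\dim_\R\mathbb{F}-1,\qquad \rho=\frac{N-1+q}{2},\qquad
L=-\Delta_\X-\rho^2 .
\]
Thus $(N,q,\rho)$ equals $(4m,3,2m+1)$ on $H^m_\Q$ and $(16,7,11)$ on
$H^2_\Oc$. The spectrum of $L$ begins at $0$, so positive powers of $L$ do not
control the $L^2$ norm. The Poincar\'e-Sobolev inequalities say that suitable
powers still control $L^p$ norms with $p>2$. In the coordinates of a model of
$\X$, they become Hardy inequalities with a Sobolev remainder term, which are
known as Hardy-Sobolev-Maz'ya inequalities.

\subsection{The cases $\X=H^n_\R$ and $\X=H^n_{\mathbb C}$}
The prototype is the following result, due to Maz'ya \cite{Maz} for $k=1$ and
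to Lu and Yang \cite{LY1} for $k\ge2$.

\begin{theoremalph}
Let $1\le k<n/2$ and $2<p\le\frac{2n}{n-2k}$. There is $C>0$ such that, for
all $u\in C_0^\infty(\R^n_+)$,
\[
\int_{\R^n_+}|\nabla^ku|^2dx-\prod_{j=1}^k\frac{(2j-1)^2}{4}
\int_{\R^n_+}\frac{u^2}{x_1^{2k}}dx\ge
C\Big(\int_{\R^n_+}|u|^px_1^{\frac{(n-2k)p}{2}-n}dx\Big)^{2/p}.
\]
\end{theoremalph}

The proof in \cite{LY1} has two parts. A factorization theorem rewrites the
left side in terms of a polynomial in $L$, and a Poincar\'e-Sobolev inequality
bounds that expression from below. Lu and Yang carried out both parts on
$H^n_{\mathbb C}$ in \cite{LY2}.

\subsection{The cases $\X=H^m_\Q$ and $\X=H^2_\Oc$}
These spaces were treated by Flynn, Lu and Yang \cite{FLY}. They prove their
two factorization theorems by separate computations with sixth order
operators. Their Poincar\'e-Sobolev inequality rests on explicit heat kernels,
Funk-Hecke formulas, the kernel asymptotics of Anker and Ji \cite{AJ},
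rearrangement estimates, and the Kunze-Stein phenomenon in Lorentz spaces.

Closely related inequalities are known on symmetric spaces of any rank; the
underlying $L^p$--$L^q$ theory is developed by Cowling, Giulini and Meda in
\cite{CGM}. Bhowmik and Pusti \cite[Theorem 1.11]{BhP} obtained the case
$\g'=0$ of Theorem \ref{thm:PS} below. Their argument is short, but starts
from the estimates of \cite{AJ}. Bruno and Papageorgiou \cite{BrP} proved a
version for $(-\Delta_\X)^\sigma-\rho^{2\sigma}$, $0<\sigma<1$, using
estimates of the fractional heat kernel and the Kunze-Stein phenomenon.

\subsection{Our Main Results}
We give new proofs of Theorems 1.1--1.4 of \cite{FLY}, whose numbering we
keep. The Adams type inequalities obtained there as a byproduct are not
considered. Apart from the standard description of the models, our only
prerequisites are the spectral theorem for $\Delta_\X$ and interior elliptic
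regularity.

All functions are real valued. For $a\in\R$ and an integer $k\ge1$, set
\[
c_j=k+1-2j,\qquad s_j=a-1+c_j\qquad(1\le j\le k).
\]
The $s_j$ are the numbers $a-k+2j-2$ of \cite{FLY} in reverse order.

Let $S=\mathcal N\times(0,\infty)$ be a Damek-Ricci space. Here $\mathcal N$
is a group of Heisenberg type with Lie algebra
$\mathfrak h\oplus\mathfrak z$ and center $\mathfrak z$. Let $\mathcal L_0$ be
its sub-Laplacian, $\Delta_Z$ the Laplacian of its center, and
$Q=\frac12\dim\mathfrak h+\dim\mathfrak z$. With $\vr$ the last coordinate,
the Laplace-Beltrami operator is
\[
\Delta_S=4\vr\big[\vr(\p_\vr^2+\Delta_Z)+\mathcal L_0-(Q-1)\p_\vr\big].
\]
The Siegel domain models of $H^m_\Q$ and $H^2_\Oc$ are of this form, with
$Q=\rho$. Define
\[
P_S=\prod_{j=1}^k\Big[\vr\p_\vr^2+a\p_\vr+\vr\Delta_Z+\mathcal L_0
-c_j\sqrt{-\Delta_Z}\Big].
\]
The factors commute and the $c_j$ are symmetric about $0$. Hence only even
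powers of the square root occur, and $P_S$ is a differential operator.

\begin{theorem}\label{thm:F1}
For all $u\in C^\infty(S)$,
\[
4^k\vr^{\frac{Q+a+k}{2}}P_Su
=\prod_{j=1}^k\big(\Delta_S+Q^2-s_j^2\big)\big(\vr^{\frac{Q+a-k}{2}}u\big).
\]
\end{theorem}

Next realize $H^m_\Q$ or $H^2_\Oc$ as the unit ball $\B\subset\R^N$. Put
$\delta=1-|x|^2$, $\E=\sum x_i\p_{x_i}$ and $b=(q-1)/2$, so that $b=1$ or
$b=3$. Let $-\Gamma$ be the Laplacian along the Hopf fibers of $S^{N-1}$,
acting in the angular variable. The Geller operators are
\begin{equation}\label{eq:geller}
\Delta'_\alpha=\frac{1}{4\delta}\Delta_\X+\alpha\E-\alpha(\alpha+b),
\end{equation}
and, with the same reading of the square root as above, we define
\[
P_\B=\prod_{j=1}^k\Big[\Delta'_{\frac{1-a-\rho}{2}}+\frac{c_j^2}{4}
-\frac{c_j}{2}\sqrt{\Gamma+b^2}\Big].
\]

\begin{theorem}\label{thm:F2}
Let $\X=H^m_\Q$ or $H^2_\Oc$. For all $u\in C^\infty(\B)$,
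\[
4^k\delta^{\frac{\rho+a+k}{2}}P_\B u
=\prod_{j=1}^k\big(\Delta_\X+\rho^2-s_j^2\big)
\big(\delta^{\frac{\rho+a-k}{2}}u\big).
\]
\end{theorem}

The octonionic case of Theorem \ref{thm:F2} was left to later work in
\cite{FLY}. We come to the Poincar\'e-Sobolev inequality.

\begin{theorem}\label{thm:PS}
Let $\X$ be $H^m_\Q$, $H^2_\Oc$, or any other rank one symmetric space of
noncompact type with $N\ge3$. Let $0<\g<3$, $\g'\ge0$, $\zeta>0$ and
$2<p<\infty$. If $\g+\g'<N$, assume also that $p\le\frac{2N}{N-\g-\g'}$. Then
there is $C>0$ such that
\[
\norm{u}_p\le C\,\norm{(L+\zeta^2)^{\g'/4}L^{\g/4}u}_2,
\qquad u\in C_0^\infty(\X).
\]
\end{theorem}

The three theorems together give the Hardy-Sobolev-Maz'ya inequalities.

\begin{theorem}\label{thm:HSM}
Let $\X=H^m_\Q$ or $H^2_\Oc$. Let $(\Omega,h,P)$ be $(S,\vr,P_S)$ in the
Siegel domain model and $(\B,\delta,P_\B)$ in the ball model, and let $dx$ be
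Lebesgue measure on $\Omega$. Suppose that $a\in\R$, $1\le k<N/2$,
$2<p\le\frac{2N}{N-2k}$ and $\lambda\le\prod_{j=1}^k(s_j^2/4)$. Then there is
$C>0$ such that, for all $u\in C_0^\infty(\Omega)$,
\[
(-1)^k\int_\Omega u\,Pu\,\frac{dx}{h^{1-a}}
-\lambda\int_\Omega\frac{u^2\,dx}{h^{k+1-a}}
\ge C\Big(\int_\Omega|u|^ph^{\frac{(\rho+a-k)p}{2}-\rho-1}dx\Big)^{2/p}.
\]
\end{theorem}

\begin{remark}
We have corrected three misprints in the statements of the arXiv version of
\cite{FLY}. First, the square roots are printed there with a factor
$i=\sqrt{-1}$. For $k=2$ this would change $P_S$ by $-2\Delta_Z$ and $P_\B$ by
$\frac12(\Gamma+1)$, so the factorizations would fail. Lemmas 3.2 and 3.5 of
\cite{FLY} do in fact concern the products without $i$. Second, the power of
$h$ on the right side in Theorem \ref{thm:HSM} is misprinted there. Ours is
the one produced by the Riemannian measure, and on $S$ it is the only one
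compatible with dilations. Third, the sign $(-1)^k$, which makes the leading
term positive, is omitted there on the ball.
\end{remark}

The key to Theorem \ref{thm:PS} is Proposition \ref{prop:kernel}. Let $\vp$ be
the radial solution of $L\vp=0$ with $\vp(0)=1$, and let $w(r)$ be the
integral of $\vp^2$ over the sphere of radius $r$. We show that the kernel of
the spectral projection $\mathbf 1_{[0,\mu^2]}(L)$ is bounded in modulus by
\[
\frac{8\mu}{w(1/\mu)}\,\vp(d(x,y)).
\]
Now $w(r)\gtrsim r^{N-1}$ near $0$ and $w(r)\gtrsim r^2$ near infinity. The
first bound accounts for the Sobolev exponent and the second for the condition
$\g<3$.

Several ideas are borrowed, although we prove each estimate we use. Bounds for
spectral projections on hyperbolic spaces are well known through Fourier
analysis or resolvent kernels; see \cite{CH,GL,AGL}. Judge and Lyons \cite{JL}
bound spectral functions of homogeneous spaces by means of volume growth, which
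is in the spirit of Proposition \ref{prop:kernel}. One step in the proof of
that proposition is the radial lemma of Strauss \cite{Str}. Lemma
\ref{lem:conv} is a special case of a Kunze-Stein inequality of Anker,
Pierfelice and Vallarino \cite{APV}, which goes back to Herz \cite{Her}. High
frequencies are handled by the level set argument of Chemin and Xu \cite{CX};
see also Rumin \cite{Rum}. The case $k=1$ of the factorizations, the idea of an
induction that shifts $a$ to $a-1$, and the deduction of Theorem \ref{thm:HSM}
from the other three theorems follow \cite{LY2,FLY}. The sixth order
computations in those papers are replaced by the one-line identity
\eqref{eq:ladder}.

Section \ref{sec:prelim} describes the models and the function $\vp$. Section
\ref{sec:fact} proves the factorization theorems. Section \ref{sec:kernel}
contains the bound for spectral projections, and Section \ref{sec:proofs}
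derives the inequalities. The proof of Theorem \ref{thm:PS} is independent of
Sections \ref{sec:ball} and \ref{sec:fact}.

\section{Preliminaries}\label{sec:prelim}

We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on $\X$ and the
fixed parameters. The isometry group of $\X$ is transitive, and the stabilizer
of a point is compact and transitive on the geodesic spheres about that point.
Fix an origin $o$. In polar coordinates $(r,\xi)\in(0,\infty)\times S^{N-1}$,
the metric is
\begin{equation}\label{eq:metric}
dr^2+\sinh^2r\,\big(g_{\rm hor}+\cosh^2r\,g_{\rm vert}\big).
\end{equation}
Here $g_{\rm vert}$ and $g_{\rm hor}$ are the parts of the round metric
tangent and normal to the Hopf fibers, which are great $q$-spheres. The sphere
of radius $r$ therefore has area
\[
J(r)=|S^{N-1}|\,\sinh^{N-1}r\,\cosh^qr ,
\]
and $\Delta_\X u=J^{-1}(Ju')'$ for radial $u$. In both models of Theorem
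\ref{thm:HSM}, the Riemannian measure $dV$ is a constant multiple of
$h^{-\rho-1}dx$. Since $\X$ is complete, $L$ is essentially self-adjoint on
$C_0^\infty(\X)$, and we denote its closure by $L$ as well.

\subsection{The Ball Model}\label{sec:ball}
Let $q=3$ or $7$. The ball model is given by $x=(\tanh r)\xi$, so that
$\delta=\cosh^{-2}r$ and $\p_r=\delta\,\p_{|x|}$.

We use two standard facts about a Riemannian submersion with totally geodesic
fibers, such as a Hopf fibration \cite{BB}. The Laplacian $\Delta_v$ along the
fibers commutes with the Laplacian $\Delta$ of the total space. Multiplying the
metric of the fibers by $t^2$ changes $\Delta$ into
$\Delta+(t^{-2}-1)\Delta_v$. By the second fact and \eqref{eq:metric},
\[
\Delta_\X=\p_r^2+\big((N-1)\coth r+q\tanh r\big)\p_r
+\frac{\Delta_{S^{N-1}}}{\sinh^2r}+\frac{\Gamma}{\cosh^2r}.
\]
In the variable $x$ this reads
$\Delta_\X=\delta\,(\Delta_{\R^N}-\E^2+2b\E+\Gamma)$, which shows in passing
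that $\Gamma$ has smooth coefficients at the origin. Thus \eqref{eq:geller}
becomes
\begin{equation}\label{eq:square}
4\Delta'_\alpha=\Delta_{\R^N}+(\Gamma+b^2)-(\E-b-2\alpha)^2 .
\end{equation}
The angular operator $\Gamma$ commutes with $\E$ and, by the first fact, with
$\Delta_{\R^N}$.

On $H^m_\Q$ these operators are those of \cite{FLY}. Indeed, in the notation
used there, $\E=R+\bar R$, and left multiplication by the three imaginary
units gives the vector fields $i(R-\bar R)$, $D_1+\bar D_1$ and
$i(D_1-\bar D_1)$. The sum of their squares is $-\Gamma$, so
$\Gamma=(R-\bar R)^2-2D_1\bar D_1-2\bar D_1D_1$.

\subsection{The Ground State}
Let $N\ge3$. The radial equation $L\vp=0$ has a regular singular point at
$r=0$ with exponents $0$ and $2-N$. Its solutions that are bounded near $0$
are therefore the multiples of a single one with $\vp(0)=1$, namely
$\vp(r)={}_2F_1(\frac\rho2,\frac\rho2;\frac N2;-\sinh^2r)$. We also write
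$\vp(x)$ for the smooth function $\vp(d(o,x))$, and we set $w=\vp^2J$.

\begin{lemma}\label{lem:phi}
The following statements hold.
\begin{enumerate}
\item[(i)] $\vp$ is positive and $w$ is increasing. Moreover,
$w(r)\gtrsim r^{N-1}$ for $r\le1$ and $w(r)\gtrsim r^2$ for $r\ge1$.
\item[(ii)] $\vp\in L^t(\X)$ for $2<t\le\infty$.
\item[(iii)] The mean of $\vp$ over the sphere with center $x$ and radius $r$
is $\vp(x)\vp(r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $y=\sqrt J\vp$ satisfies $y(0)=0$ and $y''=Wy$, where
\[
W=\frac{(\sqrt J)''}{\sqrt J}-\rho^2
=\frac{(N-1)(N-3)}{4\sinh^2r}-\frac{q(q-2)}{4\cosh^2r}.
\]
We have $W\ge0$ because $N\ge3$ and $0\le q\le N-1$. So, as long as $y$ stays
positive, it is convex and $y(r)/r$ is nondecreasing. Hence $y$ is positive
and $y(r)/r$ is nondecreasing on all of $(0,\infty)$. Since $w=y^2$ and $\vp$
has a positive minimum on $[0,1]$, this gives (i).

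Let $\e>0$. For large $r$ we have $W\le\e^2$, and then
$(y'+\e y)'\le\e(y'+\e y)$. Therefore $y=O(e^{\e r})$. As $J$ is comparable to
$e^{2\rho r}$ for $r\ge1$, (ii) follows.

The average of $\vp$ over the stabilizer of $x$ is a smooth solution of $Lu=0$
which is radial about $x$ and equals $\vp(x)$ at $x$. By uniqueness it is
$\vp(x)\vp(d(x,\cdot))$. This is (iii).
\end{proof}

Since $L\vp=0$, the product rule and an integration by parts give, for
$u=\vp\psi$,
\begin{equation}\label{eq:ground}
Lu=-\vp^{-1}\operatorname{div}(\vp^2\nabla\psi),\qquad
\langle Lu,u\rangle=\int_\X|\nabla\psi|^2\vp^2\,dV .
\end{equation}
The second identity extends by closure from $C_0^\infty(\X)$ to the domain of
$L$. In particular, $L\ge0$.

\section{Factorization Theorems: Proofs of Theorems \ref{thm:F1} and
\ref{thm:F2}}\label{sec:fact}

\subsection{An Algebraic Identity}
In products of noncommuting factors, $j$ increases from left to right.

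\begin{lemma}\label{lem:alg}
Let $\e\in\R$. Let $A,D,T$ be linear operators on a vector space such that $T$
commutes with $A$ and $D$, and
\begin{equation}\label{eq:comm}
[D,A]=D^2-T+4\e A .
\end{equation}
Let $\tau$ be a formal square root of $T$ commuting with $A$ and $D$. Then,
for every $k\ge1$ and with $c_j=k+1-2j$,
\[
\prod_{j=1}^k(A+c_jD-\e c_j^2)=\prod_{j=1}^k(A+c_j\tau+\e c_j^2).
\]
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the unital algebra generated by $A,D,T$. We work in
$\mathcal A[\tau]/(\tau^2-T)=\mathcal A\oplus\tau\mathcal A$. Put
\[
B=A-D-\e,\qquad g_c=c\tau+\e c^2,\qquad F_c=D+\tau+2\e c,
\]
and $p_k(X)=(X+g_{1-k})(X+g_{3-k})\cdots(X+g_{k-1})$. For $X\in\mathcal A$
these factors commute and their product is even in $\tau$, so
$p_k(X)\in\mathcal A$. The right side in the lemma is $p_k(A)$.

Since $B+g_{c+1}=(A+g_c)-(D-\tau-2\e c)$, the relation \eqref{eq:comm} gives
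\begin{equation}\label{eq:ladder}
F_c(B+g_{c+1})=(A+g_c)F_c+[D,A]-D^2+(\tau+2\e c)^2=(A+g_c)F_{c+2}.
\end{equation}
Using this successively for $c=-k,2-k,\dots,k$, we get
\[
F_{-k}\,(B+g_{k+1})\,p_k(B)=p_{k+1}(A)\,F_{k+2}.
\]
The coefficient of $\tau$ in $F_{-k}(B+g_{k+1})$ is
$B+\e(k+1)^2+(k+1)(D-2\e k)=A+kD-\e k^2$. Comparing coefficients of $\tau$
therefore yields
\begin{equation}\label{eq:step}
(A+kD-\e k^2)\,p_k(B)=p_{k+1}(A).
\end{equation}

We now use induction on $k$, the case $k=1$ being trivial. The relation
\eqref{eq:comm} also holds with $(B,D+2\e)$ in place of $(A,D)$, and
\[
B+c(D+2\e)-\e c^2=A+(c-1)D-\e(c-1)^2 .
\]
By the inductive hypothesis, $p_k(B)$ is thus the ordered product of the
operators $A+cD-\e c^2$ over $c=k-2,k-4,\dots,-k$. So \eqref{eq:step} is the
assertion for $k+1$.
\end{proof}

\subsection{Damek-Ricci Spaces}

\begin{proof}[Proof of Theorem \ref{thm:F1}]
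Let $A_a=\vr\p_\vr^2+a\p_\vr+\vr\Delta_Z+\mathcal L_0$. We have
\[
\Delta_S+Q^2=(2\vr\p_\vr-Q)^2+4\vr(\vr\Delta_Z+\mathcal L_0),
\]
and conjugation by $\vr^{(Q+s)/2}$ turns $2\vr\p_\vr-Q$ into $2\vr\p_\vr+s$.
Hence
\[
\Delta_S+Q^2-s^2=4\vr^{\frac{Q+s+2}{2}}A_{1+s}\,\vr^{-\frac{Q+s}{2}} .
\]
Multiply these identities for $s=s_1,\dots,s_k$. As $s_{j+1}=s_j-2$, the inner
powers of $\vr$ cancel, and
\[
\prod_{j=1}^k(\Delta_S+Q^2-s_j^2)
=4^k\vr^{\frac{Q+a+k}{2}}\Big[\prod_{j=1}^k(A_a+c_j\p_\vr)\Big]
\vr^{-\frac{Q+a-k}{2}} .
\]
Since $[\p_\vr,A_a]=\p_\vr^2+\Delta_Z$, Lemma \ref{lem:alg} applies with
$A=A_a$, $D=\p_\vr$, $T=-\Delta_Z$ and $\e=0$. It shows that the product in
brackets is $P_S$.
\end{proof}

\subsection{The Ball Models of $H^m_\Q$ and $H^2_\Oc$}

\begin{proof}[Proof of Theorem \ref{thm:F2}]
The radial function $\delta^{-\alpha}=\cosh^{2\alpha}r$ satisfies
\[
\Delta_\X\delta^{-\alpha}=4\alpha(\alpha+\rho)\delta^{-\alpha}
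-4\alpha(\alpha+b)\delta^{1-\alpha},\qquad
\langle\nabla\delta^{-\alpha},\nabla u\rangle=2\alpha\delta^{1-\alpha}\E u .
\]
By the product rule, $[\Delta_\X-4\alpha(\alpha+\rho)](\delta^{-\alpha}u)
=4\delta^{1-\alpha}\Delta'_\alpha u$. For $\alpha=-(\rho+s)/2$ this says that
\[
\Delta_\X+\rho^2-s^2
=4\delta^{\frac{\rho+s+2}{2}}\Delta'_{-\frac{\rho+s}{2}}\,
\delta^{-\frac{\rho+s}{2}} .
\]
Put $\beta=(1-a-\rho)/2$. Multiplying as before, we find
\[
\prod_{j=1}^k(\Delta_\X+\rho^2-s_j^2)
=4^k\delta^{\frac{\rho+a+k}{2}}\Big[\prod_{j=1}^k\Delta'_{\beta-c_j/2}\Big]
\delta^{-\frac{\rho+a-k}{2}} .
\]
Take $A=2\Delta'_\beta$, $D=b+2\beta-\E$ and $T=\Gamma+b^2$. By
\eqref{eq:square} and $[\Delta_{\R^N},\E]=2\Delta_{\R^N}$,
\[
2\Delta'_{\beta-c/2}=A+cD-\tfrac12c^2,\qquad [D,A]=\Delta_{\R^N}=D^2-T+2A .
\]
Lemma \ref{lem:alg} with $\e=\frac12$ shows that the product in brackets is
$P_\B$.
\end{proof}

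\section{Kernel Estimates}\label{sec:kernel}

For $\mu>0$ let $\Pi_\mu=\mathbf 1_{[0,\mu^2]}(L)$, and let
$\HH_\mu\subset L^2(\X)$ be its range. This space is invariant under
isometries and under $L$, and $\norm{L^nu}_2\le\mu^{2n}\norm u_2$ for
$u\in\HH_\mu$ and all $n$. By interior elliptic regularity, its elements are
smooth, and its unit ball is uniformly bounded on each compact subset of $\X$.
So for each $x$ there is a unique $K_x\in\HH_\mu$ with
$u(x)=\langle u,K_x\rangle$ for all $u\in\HH_\mu$. Then
$\Pi_\mu f(x)=\langle f,K_x\rangle$ for all $f\in L^2(\X)$.

\subsection{Estimate for the Kernel of $\Pi_\mu$}

\begin{proposition}\label{prop:kernel}
Let $\kappa(\mu)=8\mu/w(1/\mu)$. For all $x,y\in\X$,
\[
\norm{K_x}_2^2\le\kappa(\mu),\qquad |K_x(y)|\le\kappa(\mu)\,\vp(d(x,y)).
\]
\end{proposition}

\begin{proof}
Let $M$ be the supremum of $\norm{u/\vp}_\infty$ over all radial $u\in\HH_\mu$
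with $\norm u_2\le1$. Take such a $u$ and put $\psi=u/\vp$. By
\eqref{eq:ground},
\[
\int_0^\infty\psi^2w\,dr\le1,\qquad\int_0^\infty(\psi')^2w\,dr\le\mu^2,\qquad
-(w\psi')'=w\,\frac{Lu}{\vp}.
\]

First let $r\ge1/\mu$. Since $w$ is increasing, $\psi$ belongs to
$H^1(1/\mu,\infty)$, and the Cauchy-Schwarz inequality gives
\begin{equation}\label{eq:far}
\psi(r)^2\le2\int_r^\infty|\psi\psi'|\,dt\le\frac{2\mu}{w(1/\mu)}
=\frac{\kappa(\mu)}{4}.
\end{equation}
Together with the uniform bound on compact sets, this shows that $M<\infty$.

Now let $0<r\le1/\mu$. The function $Lu$ is again a radial element of
$\HH_\mu$, and its norm is at most $\mu^2$. Hence $|Lu/\vp|\le M\mu^2$. Since
$w\psi'$ vanishes at $0$ and $w$ is increasing,
\[
|\psi'(r)|\le\frac{M\mu^2}{w(r)}\int_0^rw\,dt\le M\mu^2r .
\]
A second integration gives $|\psi(r)|\le|\psi(1/\mu)|+M/2$. Combining this
with \eqref{eq:far} and taking the supremum over $u$, we obtain
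$M\le\frac12\sqrt{\kappa(\mu)}+\frac12M$, that is, $M^2\le\kappa(\mu)$.

By homogeneity we may assume that $x=o$. Being unique, $K_o$ is invariant under
the stabilizer of $o$, so it is radial. Thus $|K_o|\le M\norm{K_o}_2\,\vp$.
Since $K_o(o)=\norm{K_o}_2^2$, evaluation at $o$ gives $\norm{K_o}_2\le M$.
Both assertions follow.
\end{proof}

\subsection{Convolution Estimates}

\begin{lemma}\label{lem:conv}
Let $2<p<\infty$ and $p'=p/(p-1)$. For measurable $f\ge0$,
\[
\iint\vp(d(x,y))f(x)f(y)\,dV(x)\,dV(y)\lesssim\norm f_{p'}^2 .
\]
\end{lemma}

\begin{proof}
Assume that $\norm f_{p'}=1$. Put $g=f^{p'/2}$, so that $\norm g_2=1$ and
$f=g^{2/p}(g^2)^{1-2/p}$. By H\"older's inequality on $\X\times\X$, the left
side is at most $I^{2/p}$, where
\[
I=\iint\vp(d(x,y))^{p/2}g(x)g(y)\,dV(x)\,dV(y).
\]
We have $2g(x)g(y)\le g(x)^2\frac{\vp(y)}{\vp(x)}+g(y)^2\frac{\vp(x)}{\vp(y)}$.
By symmetry and Lemma \ref{lem:phi}(iii),
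\[
I\le\int_\X\frac{g(x)^2}{\vp(x)}\int_\X\vp(d(x,y))^{p/2}\vp(y)\,dV(y)\,dV(x)
=\int_\X\vp^{1+p/2}\,dV .
\]
The last integral is finite by Lemma \ref{lem:phi}(ii).
\end{proof}

\begin{corollary}
Let $2<p<\infty$ and $u\in\HH_\mu$. Then
\begin{align}
\norm u_p&\lesssim\mu^{3/2}\norm u_2\quad\text{if }\mu\le1,\label{eq:low}\\
\norm u_\infty&\lesssim\mu^{N/2}\norm u_2\quad\text{if }\mu\ge1.\label{eq:high}
\end{align}
\end{corollary}

\begin{proof}
By Lemma \ref{lem:phi}(i), $\kappa(\mu)\lesssim\mu^3$ for $\mu\le1$ and
$\kappa(\mu)\lesssim\mu^N$ for $\mu\ge1$. So \eqref{eq:high} follows from
$|u(x)|\le\norm{K_x}_2\norm u_2$. For $f\in C_0^\infty(\X)$, Proposition
\ref{prop:kernel} and Lemma \ref{lem:conv} give
\[
\norm{\Pi_\mu f}_2^2=\langle\Pi_\mu f,f\rangle
\lesssim\kappa(\mu)\norm f_{p'}^2 .
\]
Hence $|\langle u,f\rangle|=|\langle u,\Pi_\mu f\rangle|
\lesssim\kappa(\mu)^{1/2}\norm u_2\norm f_{p'}$, and \eqref{eq:low} follows by
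duality.
\end{proof}

\section{Proofs of Theorems \ref{thm:PS} and \ref{thm:HSM}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:PS}]
Put $\sigma=\frac N2-\frac Np$. The hypotheses on $p$ say that
$0<2\sigma\le\g+\g'$. Suppose that
$\norm{(L+\zeta^2)^{\g'/4}L^{\g/4}u}_2\le1$, and write $u=\Pi_1u+v$. By the
spectral theorem,
\[
\norm{L^{\g/4}u}_2\le\zeta^{-\g'/2},\qquad\norm{L^{\sigma/2}v}_2\le1 .
\]
It suffices to show that $\norm{\Pi_1u}_p\lesssim1$ and $\norm v_p\lesssim1$.

\emph{Low frequencies.} We have
$\norm{(\Pi_\mu-\Pi_{\mu/2})u}_2\lesssim\mu^{-\g/2}$. Moreover,
$\norm{\Pi_\mu u}_p\to0$ as $\mu\to0$ by \eqref{eq:low}. Applying
\eqref{eq:low} to each dyadic piece and using $\g<3$, we get
\[
\norm{\Pi_1u}_p\le\sum_{n\ge0}\norm{(\Pi_{2^{-n}}-\Pi_{2^{-n-1}})u}_p
\lesssim\sum_{n\ge0}2^{-n(3-\g)/2}\lesssim1 .
\]

\emph{High frequencies.} For $\mu\le1$ we have $\Pi_\mu v=0$. For $\mu>1$,
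\eqref{eq:high} gives
\[
\norm{(\Pi_\mu-\Pi_{\mu/2})v}_\infty\lesssim\mu^{N/2-\sigma}=\mu^{N/p}.
\]
Summing over $\mu,\mu/2,\mu/4,\dots$, we find a constant $C_0>0$, independent
of $u$, such that $\norm{\Pi_\mu v}_\infty\le C_0\mu^{N/p}$ for all $\mu>0$.
Given $t>0$, define $\mu$ by $t=2C_0\mu^{N/p}$. Where $|v|>t$ we have
$|v-\Pi_\mu v|>t/2$, so Chebyshev's inequality gives
\[
|\{|v|>t\}|\le4t^{-2}\norm{v-\Pi_\mu v}_2^2 .
\]
Since $t^{p-3}dt$ is a constant multiple of $\mu^{2\sigma-1}d\mu$,
\[
\norm v_p^p=p\int_0^\infty t^{p-1}|\{|v|>t\}|\,dt
\lesssim\int_0^\infty\mu^{2\sigma-1}\norm{v-\Pi_\mu v}_2^2\,d\mu
=\frac{\norm{L^{\sigma/2}v}_2^2}{2\sigma}\lesssim1 .
\]
The last equality follows from the spectral theorem and Fubini's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:HSM}]
We may assume that $\lambda=\prod_j(s_j^2/4)$. Put $f=h^{(\rho+a-k)/2}u$ and
\[
G(t)=\prod_{j=1}^k(t+s_j^2)-\prod_{j=1}^ks_j^2 .
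\]
Recall that $dV$ is a constant multiple of $h^{-\rho-1}dx$. By Theorem
\ref{thm:F1} or Theorem \ref{thm:F2}, the left side of the desired inequality
is a positive constant times $\langle G(L)f,f\rangle$. The integral on the
right side is a positive constant times $\norm f_p^p$.

At most one $s_j$ vanishes, so the coefficients of $t,t^2,\dots,t^k$ in $G$
are all positive. Hence $G(t)\gtrsim t(t+1)^{k-1}$ for $t\ge0$. The spectral
theorem and Theorem \ref{thm:PS}, with $\g=2$, $\g'=2k-2$ and $\zeta=1$, now
give
\[
\langle G(L)f,f\rangle\gtrsim\norm{(L+1)^{(k-1)/2}L^{1/2}f}_2^2
\gtrsim\norm f_p^2 .\qedhere
\]
\end{proof}

\end{document}
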